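# A short proof of the Brunet–Derrida speed correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the speed of the $N$-particle Bernoulli branching random walk with selection differs from its limit by order $(\log N)^{-2}$. Each of the two bounds follows from a one-step estimate on a weighted count of the particles. The proof also gives the sharp constant, with error $O(\log\log N/\log^3N)$.

## 1. The theorem and its history

Fix $0<p<1/2$, and let $\xi$ equal $1$ with probability $p$ and $0$ otherwise. Start with $N$ particles at $0$. At each step, every particle is replaced by two children, displaced from it by independent copies of $\xi$. The $N$ rightmost of the $2N$ children survive.

Let $X_n$ be the multiset of positions at time $n$, let $Y_n$ be the multiset of their $2N$ children, and let $M_n=\max X_n$. The population has a deterministic speed
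$$v_N=\lim_{n\to\infty}\frac{M_n}{n}=\lim_{n\to\infty}\frac{\min X_n}{n}\qquad\text{a.s. and in }L^1 .$$
The routine proof that these limits exist is in the appendix.

Put $\kappa(z)=\log(2\,\mathbb E e^{z\xi})$. As $t$ goes from $0$ to $\infty$, the function $t\kappa'(t)-\kappa(t)$ increases strictly from $-\log 2$ to $-\log(2p)>0$. Let $\lambda>0$ be its zero, and set
$$v=\kappa'(\lambda)=\frac{\kappa(\lambda)}{\lambda}\in(0,1),\qquad \chi=\frac{\pi^2}{2}\lambda\kappa''(\lambda)>0 .$$

**Theorem.** *There is $C=C(p)$ such that, for all large $N$,*
$$\frac{\chi}{(\log N+3\log\log N)^2}-\frac{C}{\log^3N}\;\le\; v-v_N\;\le\;\frac{\chi}{(\log N-9\log\log N)^2}+\frac{C}{\log^3N}.$$
*In particular, $v_\infty:=\lim_N v_N$ equals $v$, and $v_\infty-v_N\sim\chi(\log N)^{-2}$.*

### Previous results

Brunet and Derrida [5] predicted the $(\log N)^{-2}$ correction. Bérard [1, Theorems 1 and 2] proved for this model that $v_\infty-v_N$ lies between two positive multiples of $(\log N)^{-2}$. His proof uses Pemantle's estimates on nearly optimal paths [11] and estimates for random walks confined to a tube.

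Bérard and Gouéré [2] obtained the constant $\chi$, for a class of step laws that includes unbounded ones. They compare the system with $N$ branching random walks killed below a line. They then apply the survival estimates of Gantert, Hu and Shi [7], which rest on a change of measure, small-deviation estimates and a second moment argument. In [3] they reproved the survival asymptotics for bounded steps by analysing a nonlinear convolution equation. This route through the killed walk is the simplest earlier proof I know. Mallein [9] extended it to other reproduction laws.

Brunet, Derrida, Mueller and Munier [6] predicted that the next term is obtained by replacing $\log N$ with $\log N+3\log\log N$. Mueller, Mytnik and Quastel [10] proved an error bound of that order for the noisy KPP equation. Maillard [8] confirmed the prediction for branching Brownian motion with selection on the time scale $\log^3N$, which does not determine the long-time speed.

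### What is new

The proof below works directly with the $N$ particles, one step at a time. It needs no auxiliary branching process, coupling, survival probability or estimate on random walk paths. One bound uses linearity of expectation and the other uses Chebyshev's inequality. No result from the cited papers is assumed.

The theorem contains Bérard's main theorem in full. To my knowledge its error terms are also new for this model. The left inequality is one half of the prediction of [6]. I do not prove the other half, which would replace $-9$ by $+3$.

Several ideas are borrowed. The damped sine wave is due to Brunet and Derrida [5]. Truncating it at its maximum, and allowing a small surplus in its growth rate, appear in [3], following [10]. Sums of such a wave over particles are used in [4, 8], and randomly shifted reference frames in [8, 10]. The new ingredients are the two marker rules of Sections 3 and 4, which turn the wave directly into bounds on $v_N$.

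## 2. The weight function

Throughout, $L$ is a large real number and $\theta=\pi/L$. The positive constants $c,C$ and all implied constants depend only on $p$.

**Lemma.** *For large $L$ and $0\le r\le L^{-3}$, there are real numbers*
$$t=\lambda+O(L^{-2}),\qquad u=v-\frac{\chi}{(\lambda L)^2}+O(L^{-3})\tag{1}$$
*such that $g(x)=e^{tx}\sin(\theta x)/\theta$ satisfies*
$$Tg=(1+r)g,\qquad\text{where}\quad T\varphi(x):=2\,\mathbb E\,\varphi(x+\xi-u).$$

*Proof.* The function $\kappa(z)/z$ is analytic near $\lambda$, and its derivative vanishes at $\lambda$. So
$$\kappa(z)/z=v+\alpha(z-\lambda)^2+\beta(z-\lambda)^3+O(|z-\lambda|^4),$$
with $\alpha=\kappa''(\lambda)/(2\lambda)>0$ and $\beta$ real. Take $z=\lambda+s\theta^2+i\theta$, with $s$ in the real interval $|2\alpha s-\beta|\le1$. Then
$$\frac{\kappa(z)-\log(1+r)}{z}=v-\alpha\theta^2-\frac r\lambda+i(2\alpha s-\beta)\theta^3+O(\theta^4).$$
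For large $L$, the imaginary part has opposite signs at the two ends of the interval, so it vanishes for some $s$. For this $s$, let $u$ be the value of the left side, and let $t=\operatorname{Re}z$. Since $\alpha\theta^2=\chi/(\lambda L)^2$, we have (1). Also
$$2\,\mathbb E e^{z(x+\xi-u)}=e^{\kappa(z)-zu}e^{zx}=(1+r)e^{zx}.$$
Take imaginary parts and divide by $\theta$. $\square$

For large $L$ we have $t>0$ and $0<u<1$. In particular $|\xi-u|\le1$.

On $(0,L)$, the derivative $g'$ has the sign of $t+\theta\cot\theta x$. So $g$ increases up to some point $b\in(0,L)$ and decreases on $[b,L]$. Define the nondecreasing function
$$f(x)=\begin{cases}0,&x\le0,\\ g(x),&0\le x\le b,\\ g(b),&x\ge b.\end{cases}$$
Then $Tf$ is nondecreasing too. Since $-1\le g\le0$ on $[-1,0]$ and $g\le 0$ on $[L,L+1]$,
$$f\le g+1\ \text{ on }[-1,b],\qquad f\ge g\ \text{ on }[-1,b+1].\tag{2}$$

Put $d=L-1-2/\lambda$. For large $L$,
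$$g(b)\le Ce^{\lambda L},\qquad g'\ge ce^{\lambda L}\ \text{ on }[d,d+1].\tag{3}$$
Indeed, $tL=\lambda L+o(1)$ by (1). The first bound follows from $g(L-y)\le e^{tL}ye^{-ty}\le e^{tL}/t$ for $y\ge0$. The second holds because, uniformly for $y\in[2/\lambda,\,2/\lambda+1]$,
$$e^{-tL}g'(L-y)=e^{-ty}\Big(t\,\frac{\sin\theta y}{\theta}-\cos\theta y\Big)\longrightarrow e^{-\lambda y}(\lambda y-1)>0 .$$
The second bound also shows that $[d,d+1]\subset[0,b]$.

In both halves of the proof, we measure positions from a *marker* $a_n$, with $a_0=0$. It will be measurable with respect to the history $\mathcal F_n$ of the first $n$ steps. Given a weight function $\varphi$, put
$$S_n=\sum_{x\in X_n}\varphi(x-a_n),\qquad S_n'=\sum_{y\in Y_n}\varphi(y-a_n-u).$$
Thus $S_n'$ is the total weight of the children, before selection, if the marker advances by $u$. By linearity,
$$\mathbb E[S_n'\mid\mathcal F_n]=\sum_{x\in X_n}T\varphi(x-a_n).\tag{4}$$

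## 3. Upper bound on the speed

Take $r=0$ and $\varphi=f$. By (2), on $[0,d]$ we have $Tf\le Tg+2=f+2$. For $x<0$ we have $Tf(x)\le Tf(0)\le2$. Hence
$$Tf\le f+2\quad\text{on }(-\infty,d\,].\tag{5}$$

**Marker rule.** *Advance by $u$, and then further if necessary, so that no particle is more than $d$ ahead:*
$$a_{n+1}=\max(a_n+u,\;M_{n+1}-d).$$

Then $M_n\le a_n+d$ for all $n$. Since $M_{n+1}\le M_n+1$, the extra push $\delta_n=a_{n+1}-a_n-u$ lies in $[0,1]$.

By (4) and (5), $\mathbb E S_n'\le \mathbb E S_n+2N$. We pass from $S_n'$ to $S_{n+1}$ by discarding $N$ children and pushing the marker by $\delta_n$. Neither operation increases the contribution of any child. Moreover, if $\delta_n>0$, the weight of a rightmost survivor falls from $f(d+\delta_n)$ to $f(d)$. By (3), it follows that $S_{n+1}\le S_n'-ce^{\lambda L}\delta_n$. Therefore
$$ce^{\lambda L}\,\mathbb E\delta_n\le 2N+\mathbb E S_n-\mathbb E S_{n+1}.$$
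Summing, and using $S_0=0\le S_n$, we get
$$\mathbb E M_n\le d+nu+\sum_{k<n}\mathbb E\delta_k\le d+n\big(u+CNe^{-\lambda L}\big).$$
Thus
$$v_N\le u+CNe^{-\lambda L}.$$

Choose $\lambda L=\log N+3\log\log N$. Then $Ne^{-\lambda L}=(\log N)^{-3}$, and (1) gives the left inequality of the theorem.

## 4. Lower bound on the speed

Now take $r=L^{-3}$. We have $Tf\ge(1+r)f$ on all of $\mathbb R$:

- For $x\le0$ this is trivial.
- On $[0,b]$, (2) gives $Tf\ge Tg=(1+r)f$.
- For $x\ge b$, we have $Tf(x)\ge Tf(b)\ge(1+r)f(b)=(1+r)f(x)$.

Let $\varepsilon=pf(1-u)$. As $L\to\infty$, it tends to $p(1-v)e^{\lambda(1-v)}>0$, so $\varepsilon\ge c$. We use the weight
$$\varphi=\max\big(f,\;\varepsilon\mathbf 1_{[0,\infty)}\big).$$
It is nondecreasing, vanishes on $(-\infty,0)$, and takes values in $[\varepsilon,g(b)]$ on $[0,\infty)$. For $x\ge0$ we have $Tf(x)\ge Tf(0)=2\varepsilon\ge(1+r)\varepsilon$. Hence
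$$T\varphi\ge Tf\ge(1+r)\varphi\quad\text{on }\mathbb R.\tag{6}$$

**Marker rule.** *Advance by $u$ if the children weigh enough, and otherwise wait:*
$$a_{n+1}=a_n+u\,\mathbf 1\{S_n'\ge\varepsilon N\}.$$

**Claim.** *$S_n\ge\varepsilon N$ for every $n$.*

*Proof.* We have $S_0=\varepsilon N$. Suppose that $S_n\ge\varepsilon N$. There are three cases.

- The marker advances, and every discarded child has weight $0$. Then $S_{n+1}=S_n'\ge\varepsilon N$.
- The marker advances, and some discarded child has positive weight. Then all $N$ survivors have positive weight, so each has weight at least $\varepsilon$.
- The marker waits. Pick one child of each particle. Since $\xi\ge0$, these $N$ children have total weight at least $S_n$, measured from $a_n$. The $N$ rightmost children weigh at least as much, so $S_{n+1}\ge S_n$. $\square$

In particular $S_n>0$, so $M_n\ge a_n$. It remains to show that the marker rarely waits.

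Given $\mathcal F_n$, the variable $S_n'$ is a sum of independent terms with values in $[0,g(b)]$. If $\mu$ is its conditional mean, its conditional variance is therefore at most $g(b)\mu$. By (4), (6) and the Claim, $\mu\ge(1+r)\varepsilon N$, so $\mu-\varepsilon N\ge r\mu/2$. Chebyshev's inequality and (3) give
$$\mathbb P(S_n'<\varepsilon N\mid\mathcal F_n)\le\frac{g(b)\mu}{(r\mu/2)^2}\le\frac{4g(b)}{r^2\varepsilon N}\le\frac{CL^6e^{\lambda L}}{N}.$$
Hence $\mathbb E M_n\ge\mathbb E a_n\ge n(u-CL^6e^{\lambda L}/N)$, and so
$$v_N\ge u-\frac{CL^6e^{\lambda L}}{N}.$$

Choose $\lambda L=\log N-9\log\log N$. Then $L^6e^{\lambda L}/N=O((\log N)^{-3})$, and (1) gives the right inequality. This proves the theorem. $\blacksquare$

## Appendix: existence of the speed

Fix $k\ge1$ with $2^k\ge N$. Suppose that all displacements in $k$ consecutive steps are $0$. Then the number of particles at the rightmost site doubles at each step until it reaches $N$. This event has probability $(1-p)^{2Nk}>0$, whatever the past.

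So the successive times $0=\tau_0<\tau_1<\cdots$ at which all particles occupy one site have gaps of finite mean. By the strong Markov property and translation invariance, the pairs $(\tau_{j+1}-\tau_j,\;M_{\tau_{j+1}}-M_{\tau_j})$ are i.i.d. The second coordinate lies between $0$ and the first.

Both $\min X_n$ and $M_n$ are nondecreasing, so for $\tau_j\le n\le\tau_{j+1}$,
$$M_{\tau_j}\le\min X_n\le M_n\le M_{\tau_{j+1}}.$$
By the strong law of large numbers, $\min X_n/n$ and $M_n/n$ converge almost surely to $v_N=\mathbb E M_{\tau_1}/\mathbb E\tau_1$. Both lie in $[0,1]$, so they also converge in $L^1$.
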